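\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\centerline{\Large\bf A short proof of the extended Lie-Scheffers Theorem}
\vskip 0.5cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 0.75cm

\begin{abstract}
A mixed superposition rule expresses the general solution of a system of first-order differential equations through constants and particular solutions of auxiliary systems. Grabowski and de Lucas proved that only Lie systems have such rules. We obtain their theorem from one observation: each vector field in the Lie algebra of the system is determined linearly by the value of an auxiliary vector field at one fixed point. The argument takes a few lines and uses no first integrals, distributions or foliations. The classical converse is also proved, so the exposition is self-contained.
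\end{abstract}

\section{Introduction}

A {\it Lie system} is a system of first-order differential equations with a {\it superposition rule}, that is, a time-independent formula which produces its general solution from finitely many particular solutions and some constants. By the Lie-Scheffers Theorem \cite{LS,CGM07}, such a formula exists precisely when the vector fields of the system generate a finite-dimensional Lie algebra. A survey of the subject can be found in \cite{CL11}.

In a {\it mixed superposition rule} the particular solutions may belong to other systems, which can be completely arbitrary. This notion was suggested in \cite{CGM07} and developed by Grabowski and de Lucas \cite{GL}; for recent applications see \cite{CCHL}. The main result of \cite{GL}, the {\it extended Lie-Scheffers Theorem}, says that a system has a mixed superposition rule if and only if it is a Lie system.

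The substance of this theorem is that a rule forces the Lie algebra to be finite-dimensional. In \cite{GL}, following Cari\~nena, Grabowski and Marmo \cite{CGM07}, the rule is solved for the constants and turned into a flat connection. A basis of an involutive distribution is then chosen on a regular set. Finally, a lemma on the variables that can occur in coefficient functions is applied twice, to the brackets of the basis and to the system itself. The proofs of the local Lie-Scheffers Theorem in \cite{BM10} and of its stochastic version in \cite{LO09} also go through a basis of a distribution and its coefficient functions.

Our aim is to show that all these steps can be omitted. A rule $x=\Phi(y;k)$ relates the auxiliary vector fields to those of the system, for every $k$, and so it relates their brackets too. If $B$ is related to $A$ in this way, then at a fixed point $y=p$,
$$
A(\Phi(p;k))=\frac{\partial\Phi}{\partial y}(p;k)\,B(p).
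$$
As $k$ varies, this formula recovers the whole vector field $A$ from the single vector $B(p)$, which lies in a finite-dimensional space.

Several ingredients have precedents. The Lie algebra generated by the system together with the auxiliary ones is that of \cite{GL}, where it is shown that its distribution projects injectively to the auxiliary space, and where the auxiliary variables are frozen near the end of the proof. Our simplification is to use injectivity on the Lie algebra itself, and to freeze the point at the outset. The graphs of the maps $\Phi(\,\cdot\,;k)$ are used in \cite{LO09}. Working directly with $\Phi$ goes back to Vessiot \cite{Ve94}, who extracted a group from it; see also \cite{BM10}. The converse implication, quoted in \cite{GL} from the Lie-Scheffers Theorem, is classical. We prove it by combining Lie's choice of particular solutions with a cross-section, as in the method of moving frames \cite{FO99}, and with the standard formula for the derivative of the exponential map.

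The paper is organized as follows. Section 2 fixes the notation, and Section 3 gives a precise definition of a mixed superposition rule. The theorem is proved in Section 4. In Section 5 the same argument is used to compare the Lie algebras of the systems involved. Section 6 contains concluding remarks.

\section{Preliminaries}

All maps and vector fields are real and smooth. We work on vector spaces and regard vector fields as maps, so that $[A,B]=(DB)A-(DA)B$. A system $dx/dt=X(t,x)$ on $M=\R^{n_0}$ is identified with the family of vector fields $X^t=X(t,\cdot)$, $t\in\R$.

\begin{definition}
The {\it minimal Lie algebra} $V^X$ of $X$ is the real Lie algebra generated by the vector fields $X^t$, $t\in\R$.
\end{definition}

Systems $X_{(1)},\ldots,X_{(m)}$ on $\R^{n_1},\ldots,\R^{n_m}$ can be written together as a single system, their {\it direct product}
$$
Y=X_{(1)}\times\cdots\times X_{(m)}\qquad\text{on}\qquad N=\R^{n_1}\times\cdots\times\R^{n_m}.
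$$
Its solutions are the tuples $y(t)=(x_{(1)}(t),\ldots,x_{(m)}(t))$ of solutions of the factors. The direct product of $m$ copies of a vector field $A$ on $M$ is its {\it diagonal prolongation} $\widetilde A$ to $M^m$.

Let $F$ map an open subset of $N$ to $M$. A vector field $B$ on $N$ is {\it $F$-related} to a vector field $A$ on $M$ if $DF(y)B(y)=A(F(y))$ on the domain of $F$. Equivalently, $B(f\circ F)=(Af)\circ F$ for every function $f$ on $M$. The second form shows at once that linear combinations and brackets of $F$-related vector fields are $F$-related.

The rest of this section is needed only for the converse implication. Let $V$ be a finite-dimensional Lie algebra of vector fields on $M$, and write $e^A$ for the time-one flow of $A\in V$. The map $(A,x)\mapsto e^A(x)$ is defined and smooth on an open subset of $V\times M$ containing $\{0\}\times M$. Put
$$
J_A=\int_0^1\exp(-\tau\ad_A)\,d\tau\in\operatorname{End}(V).
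$$
Since $J_0$ is the identity, $J_A$ is invertible for small $A$. The next formula is well known (cf.\ \cite[Section 1.5]{DK}).

\begin{lemma}\label{exp}
If $A,C\in V$ and $e^A(x)$ is defined, then
$$
\frac{d}{d\varepsilon}\bigg|_{\varepsilon=0}e^{A+\varepsilon C}(x)=(J_AC)\big(e^A(x)\big).
$$
\end{lemma}

\begin{proof}
Let $\gamma(\tau)=e^{\tau A}(x)$ for $0\le\tau\le1$. The vector $\xi(\tau)=\partial_\varepsilon|_{\varepsilon=0}\,e^{\tau(A+\varepsilon C)}(x)$ solves the variational equation $\dot\xi=C(\gamma)+DA(\gamma)\xi$, with $\xi(0)=0$. The curve $W_\tau=\int_0^\tau\exp(-\sigma\ad_A)C\,d\sigma$ in $V$ satisfies $\dot W_\tau=C-[A,W_\tau]$ and $W_0=0$. Therefore
$$
\frac{d}{d\tau}W_\tau(\gamma)=\big(C-[A,W_\tau]+(DW_\tau)A\big)(\gamma)=C(\gamma)+DA(\gamma)W_\tau(\gamma).
$$
By uniqueness, $\xi(\tau)=W_\tau(\gamma(\tau))$. Now set $\tau=1$.
\end{proof}

\section{On the notion of a mixed superposition rule}

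Consider the Riccati equation $\dot x=-b_0(t)-b_1(t)x-x^2$. If $(u_1,v_1)$ and $(u_2,v_2)$ solve the linear system $\dot u=v$, $\dot v=-b_0(t)u-b_1(t)v$, then
$$
x=\frac{kv_1+v_2}{ku_1+u_2},\qquad k\in\R,
$$
solves the Riccati equation wherever the denominator is nonzero. When the two solutions are independent, every initial value is attained, with at most one exception. Thus even in this basic example the formula is defined only on an open set and may reach only a dense set of solutions. In \cite{CGM07,GL} such matters are covered by the convention that everything is understood generically. We make them explicit.

\begin{definition}\label{MSR}
A {\it mixed superposition rule} for a system $X$ on $M$ consists of systems $X_{(1)},\ldots,X_{(m)}$, with direct product $Y$ on $N$, and a map $\Phi$ from an open subset of $N\times\R^{n_0}$ to $M$, such that:
\begin{itemize}
\item[(S1)] for each solution $y(t)$ of $Y$ and each $k$, the curve $\Phi(y(t);k)$ solves $X$ wherever it is defined;
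\item[(S2)] for some $p\in N$, the values $\Phi(p;k)$ form a dense subset of $M$.
\end{itemize}
If $X_{(1)}=\cdots=X_{(m)}=X$, this is a {\it superposition rule}, and $X$ is called a {\it Lie system}.
\end{definition}

Write $\Phi_k=\Phi(\,\cdot\,;k)$. A solution of $Y$ passes through any given point at any given time. Hence, by the chain rule, (S1) is equivalent to
\begin{equation}\label{rel}
D\Phi_k(y)\,Y^t(y)=X^t(\Phi_k(y))\qquad\text{for all $t$ and all $(y,k)$ in the domain of $\Phi$}.
\end{equation}
In other words, $Y^t$ is $\Phi_k$-related to $X^t$ for all $t$ and $k$.

\begin{note}
Definition \ref{MSR} includes the rules of \cite[Definition 3.1]{GL}. Indeed, suppose that (S1) is assumed only for generic solutions, meaning a set of solutions whose graphs are dense in $\R\times N$. (For globally defined flows, the solutions with $y(0)$ in an open dense set form such a set.) Then (\ref{rel}) holds densely, and so everywhere by continuity. Moreover, if $\Phi(y(t);k)$ is the general solution of $X$ for even one $y(t)$, then any point $p=y(t_0)$ satisfies (S2).
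\end{note}

\begin{note}
One cannot require $\Phi$ to be defined everywhere. For the Riccati equation $\dot x=x^2$, this would give solutions with dense initial values on a common interval $[0,\delta]$, whereas the solution with $x(0)>0$ blows up at time $1/x(0)$.
\end{note}

\section{Characterization of systems with a mixed superposition rule}

\begin{theorem}\label{main}{\bf (The extended Lie-Scheffers Theorem)}
For a system $X$ on $M$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $X$ admits a mixed superposition rule;
\item[\rm(b)] $V^X$ is finite-dimensional;
\item[\rm(c)] $X$ admits a superposition rule, i.e.\ it is a Lie system.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). Let $\mathcal L$ be the set of pairs $(B,A)$ of vector fields, on $N$ and $M$ respectively, such that $B$ is $\Phi_k$-related to $A$ for every $k$. It is a Lie algebra under componentwise operations, and it contains all the pairs $(Y^t,X^t)$ by (\ref{rel}). Its second components therefore form a Lie algebra $V$ containing $V^X$. Take $p$ as in (S2). For $(B,A)\in\mathcal L$ we have
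$$
A(\Phi(p;k))=D\Phi_k(p)\,B(p)
$$
whenever $\Phi(p;k)$ is defined. If $B(p)=0$, then $A$ vanishes on a dense set, so $A=0$. Hence $B(p)\mapsto A$ is a well-defined linear map from a subspace of $T_pN$ onto $V$, and
\begin{equation}\label{bound}
\dim V^X\le\dim V\le\dim N.
\end{equation}

(b)$\Rightarrow$(c). Let $V=V^X$. Start with any point of $M$. As long as some nonzero element of $V$ vanishes at all the points chosen so far, add a point where it does not vanish. Each step lowers the dimension of the space of such elements. We thus arrive at a tuple $p\in M^m$ for which $A\mapsto\widetilde A(p)$ is injective on $V$. Let $S$ be a linear complement to the image of this map in $M^m$, and put
$$
E(A,s)=e^{\widetilde A}(p+s),\qquad (A,s)\in V\times S\ \text{ near }(0,0).
$$
The differential of $E$ at $(0,0)$ is the isomorphism $(C,s)\mapsto\widetilde C(p)+s$. So $E$ is a diffeomorphism from a neighbourhood $O$ of $(0,0)$ onto a neighbourhood of $p$, and we may assume that $J_A$ is invertible on $O$. For $(A,s)\in O$ define
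\begin{equation}\label{rule}
\Phi\big(e^{\widetilde A}(p+s);k\big)=e^A(k)
\end{equation}
whenever the right-hand side exists. This map is smooth on an open set containing $\{p\}\times M$, and $\Phi(p;k)=k$, which gives (S2).

Now fix $t$ and a point $(y,k)$ of the domain, with $y=E(A,s)$, and put $C=J_A^{-1}X^t$. Replace $A$ by $A+\varepsilon C$ in (\ref{rule}) and differentiate at $\varepsilon=0$. Lemma \ref{exp}, applied to $k$ and to each of the $m$ components of $p+s$, yields
$$
D\Phi_k(y)\,\widetilde{X^t}(y)=X^t(\Phi_k(y)).
$$
This is (\ref{rel}) for $Y=X\times\cdots\times X$, so (S1) holds.

(c)$\Rightarrow$(a) holds by definition.
\end{proof}

Inequality (\ref{bound}) is the bound of \cite[Corollary 5.5]{GL}.

\begin{corollary}{\bf (The extended Lie's condition)}
If $X$ has a mixed superposition rule with auxiliary systems on $\R^{n_1},\ldots,\R^{n_m}$, then $\dim V^X\le n_1+\cdots+n_m$.
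\end{corollary}

The two notes below concern the scope of the theorem and play no part in its proof.

\begin{note}
The proof of (a)$\Rightarrow$(b) uses nothing about the dependence on $k$. It applies to any family of maps $\Phi_k$ from open subsets of $N$ to $M$ satisfying (S1) and (S2), for instance to formulas with several branches. If the rule is only local, in the sense that the values $\Phi_k(p)$ are dense in an open set $W\subset M$, the same proof bounds the dimension of the restriction of $V^X$ to $W$.

Rules given as flat connections \cite[Proposition 4.2]{GL} are covered as well. Suppose that the fields $(Y^t,X^t)$ are tangent to a foliation of an open dense set $\Omega\subset N\times M$ whose leaves project to $N$ by local diffeomorphisms. Take for the $\Phi_k$ all the local maps whose graphs lie in leaves. Tangency gives (\ref{rel}). If $\{W_j\}$ is a countable basis of nonempty open sets of $M$, the projections to $N$ of the sets $\Omega\cap(N\times W_j)$ are open and dense. By Baire's theorem they have a common point $p$, and this point satisfies (S2).
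\end{note}

\begin{note}
In (\ref{rule}), each $\Phi(y;\cdot)=e^A$ is a diffeomorphism between open subsets of $M$, so the constants are determined by the initial conditions. It is a diffeomorphism of all of $M$ when the elements of $V^X$ are complete. As in \cite{CGM07}, the rule is local in the particular solutions, and it can be built around any $p$ for which $A\mapsto\widetilde A(p)$ is injective. These tuples form an open set. If no nonzero element of $V^X$ vanishes on a nonempty open set, as happens for analytic systems, this set is dense for $m\ge\dim V^X$, because each new point can be chosen in a prescribed open set.

For general smooth systems, no superposition rule works for a dense set of tuples. Take $\dot x=f(x)$ with $f\ne0$ of compact support. Particular solutions starting outside the support are constant, and any rule turns them into constant solutions only.
\end{note}

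\section{Mixed superposition rules and the auxiliary Lie algebras}

In \cite[Theorems 6.4 and 6.5]{GL}, $V^X$ is shown to be a quotient of $V^Y$ when the auxiliary systems are Lie systems and a further condition holds: either a modular basis exists, or some $\Phi_k$ has open and dense image. These assumptions can be dropped.

\begin{corollary}
For every mixed superposition rule there is a Lie algebra epimorphism $\rho:V^Y\to V^X$ with $\rho(Y^t)=X^t$ for all $t$. Its kernel contains every element of $V^Y$ that vanishes at a point $p$ satisfying {\rm(S2)}.
\end{corollary}

\begin{proof}
The subalgebra of $\mathcal L$ generated by the pairs $(Y^t,X^t)$ projects onto both $V^Y$ and $V^X$. For its elements $(B,A)$ we have seen that $B(p)=0$ implies $A=0$. In particular, $B=0$ implies $A=0$, so this subalgebra is the graph of the required map.
\end{proof}

\section{Conclusions and Outlook}

The finite-dimensionality in the extended Lie-Scheffers Theorem follows from two facts: brackets of related vector fields are related, and a tangent space is finite-dimensional. The same lines give the extended Lie's condition and, when all auxiliary systems equal $X$, the necessity part of the classical theorem. They use no coordinates and hold unchanged on manifolds. It may be worth examining how far this argument also shortens the corresponding results for partial \cite{CGM07} and stochastic \cite{LO09} differential equations.

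\end{document}
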